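\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\vb}{\mathbf v}
\newcommand{\hb}{\mathbf h}
\newcommand{\rb}{\mathbf r}
\newcommand{\qb}{\mathbf q}
\newcommand{\Fb}{\mathbf F}
\newcommand{\RR}{\mathbb R}
\newcommand{\Vad}{\mathcal V_{\rm ad}}
\newcommand{\VR}{\mathcal V_R}
\newcommand{\W}{\mathcal W}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\dive}{div}

\title{Optimal velocity control of a nonlocal convective Cahn--Hilliard equation in 3D: a short proof in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rocca and Sprekels established the existence of optimal controls and first-order necessary conditions for the velocity control of a three-dimensional nonlocal Cahn--Hilliard equation with degenerate mobility and logarithmic potential. We give a short, self-contained proof of both results. It rests on the bounds $0\le\vp\le1$, one energy inequality, and dominated convergence. Strict separation, higher regularity of the state, and differentiability of the control-to-state operator are not used. As a consequence, the controls need no derivatives and the initial datum may contain pure phases. We also correct the signs in the optimality system.
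\end{abstract}

\noindent{\bf Key words.} Velocity control, nonlocal Cahn--Hilliard equation, degenerate mobility, weak solutions, adjoint system, necessary optimality conditions

\smallskip
\noindent{\bf AMS subject classifications.} 49J20, 49K20, 35R09

\section{Introduction}

The subject of this paper is the problem, posed by Rocca and Sprekels \cite{RS}, of steering the separation of a binary mixture by means of the flow that carries it. The concentration obeys a convective version of the nonlocal Cahn--Hilliard equation of Giacomin and Lebowitz \cite{GL}. The main theorem of \cite{RS} characterizes optimal velocities through an adjoint system and a variational inequality, and it is accompanied by an existence theorem. Our aim is to prove both with as little machinery as possible.

Weak solutions of the equation were constructed by Gajewski and Zacharias \cite{GZ} and, with convection, by Frigeri, Grasselli and Rocca \cite{FGR}. Londen and Petzeltov\'a \cite{LP} obtained regularity and strict separation from the pure phases. The proof in \cite{RS} starts from these results. It differentiates the equation in time to bound the state in $L^\infty(0,T;H^2(\Omega))$, proves a stability estimate in $H^1(\Omega)$, solves a linearized system in $L^2(0,T;H^2(\Omega))$, and then shows that the control-to-state operator is Fr\'echet differentiable.

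Later work on related problems also passes through strong solutions. Frigeri, Grasselli and Sprekels \cite{FGS} treat the coupling with the Navier--Stokes equations in two dimensions, without strict separation but with $H^2$ estimates. Poiatti and Signori \cite{PS} admit velocities without derivatives in the case of constant mobility, for which they first develop a regularity theory. For the linear Fokker--Planck equation, on the other hand, bilinear control in the energy space is well understood; see \cite{FG,AT}.

Let $\Omega\subset\RR^3$ be a bounded, connected, smooth domain with outer normal $\mathbf n$. For $T>0$, put $Q=\Omega\times(0,T)$ and $\Sigma=\partial\Omega\times(0,T)$. Given $\beta_1,\beta_2,\beta_3\ge0$, $\vp_Q\in L^2(Q)$ and $\vp_\Omega\in L^2(\Omega)$, the problem reads as follows.

\medskip\noindent
{\bf (CP)}\quad Minimize
\begin{equation}\label{cost}
J(\vp,\vb)=\frac{\beta_1}2\int_Q|\vp-\vp_Q|^2+\frac{\beta_2}2\int_\Omega|\vp(T)-\vp_\Omega|^2+\frac{\beta_3}2\int_Q|\vb|^2
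\end{equation}
over a set $\Vad$ of solenoidal velocities $\vb$, where $\vp$ solves the state system
\begin{align}
&\vp_t-\dive(m(\vp)\nabla\mu)=-\vb\cdot\nabla\vp\quad\text{in }Q,\label{s1}\\
&\mu=f'(\vp)+w,\qquad w(x,t)=\int_\Omega k(|x-y|)(1-2\vp(y,t))\,dy\quad\text{in }Q,\label{s2}\\
&m(\vp)\nabla\mu\cdot\mathbf n=0\quad\text{on }\Sigma,\qquad \vp(0)=\vp_0\quad\text{in }\Omega.\label{s3}
\end{align}
Here $f(s)=s\log s+(1-s)\log(1-s)$ and $m(s)=c_0s(1-s)$ with $c_0>0$, so that
\begin{equation}\label{flux}
m(\vp)\nabla\mu=c_0\nabla\vp+m(\vp)\nabla w.
\end{equation}

The simplification comes from writing the convection as a flux and using $0\le\vp\le1$. The whole lower-order flux is then Lipschitz continuous in $L^2$, with respect to both the state and the control. If a control is perturbed by $O(\eps)$, the state changes by some $u$ of size $O(\eps)$ in $L^2$, and the flux differs from its linear part by a product $u\,\rb$, where $\rb$ is also $O(\eps)$ in $L^2$. Against the adjoint state $p$, this remainder contributes at most
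\[
\|\rb\|_{L^2(Q)}\,\|u\nabla p\|_{L^2(Q)}=o(\eps),
\]
because $|u|\le1$ and $u\to0$. This observation replaces the higher-order estimates of \cite{RS}.

The individual devices are known. The weak formulation based on \eqref{flux} and the use of entropy test functions go back to Elliott and Garcke \cite{EG}; see \cite{GZ,FGR} for the nonlocal case. Fixed point arguments combined with invariance of the interval $[0,1]$ are customary for volume-filling models, cf.\ \cite{BDD}. An $L^2$ stability estimate is the first step of \cite[Prop.~2.2]{RS}, where it relies on the $H^2$ bound. The idea of differentiating a cost through the adjoint equation, with only Lipschitz dependence of the state, is that of Ito, Kunisch and Peichl \cite{IKP} in shape optimization. We are not aware of an earlier treatment of {\bf (CP)} that avoids regularity theory.

One point about the statement needs attention. In the arXiv version of \cite{RS}, whose numbering we use, the adjoint system and the variational inequality of Theorem~3.6 contain sign errors, and the inequality is false as printed. We prove the theorem with the correct signs. Remark~\ref{signs} lists the changes and gives a counterexample to the printed form.

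\paragraph{Plan of the paper.} Section~\ref{sec:state} solves the state system and proves the stability estimate. Section~\ref{sec:control} contains the existence of optimal controls (Theorem~\ref{thm:ex}) and the necessary conditions (Theorem~\ref{thm:main}).

\medskip
We write $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $\W=H^1(0,T;V^*)\cap L^2(0,T;V)$. For scalar and vector functions alike, $(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and norm of $L^2(\Omega)$, and $\|\cdot\|_Q$ is the norm of $L^2(Q)$. The pairing of $V^*$ and $V$ is $\langle\cdot,\cdot\rangle$. Variational equations are required for all $\eta\in V$ and almost all $t\in(0,T)$.

We use two textbook facts; see \cite[Ch.~III, \S1]{Lions} and, for the compactness, \cite{Simon}. First, $\W$ embeds continuously in $C^0([0,T];H)$ and compactly in $L^2(Q)$. By mollification in time, for $y,p\in\W$ and $\Psi\in C^1(\RR)$ with $\Psi'$ Lipschitz,
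\begin{equation}\label{chain}
\frac d{dt}(y,p)=\langle y_t,p\rangle+\langle p_t,y\rangle,\qquad
\frac d{dt}\int_\Omega\Psi(y)=\langle y_t,\Psi'(y)\rangle ,
\end{equation}
the differentiated functions being absolutely continuous.

The second fact is \emph{Lions' theorem}. Let $a(t;\cdot,\cdot)$ be uniformly bounded bilinear forms on $V$, measurable in $t$, with $a(t;y,y)\ge\alpha\|y\|_V^2-\lambda\|y\|^2$ for some $\alpha>0$ and $\lambda\in\RR$. Then, for $g\in L^2(0,T;V^*)$ and $y_0\in H$, the problem
\[
\langle y_t,\eta\rangle+a(t;y,\eta)=\langle g,\eta\rangle,\qquad y(0)=y_0,
\]
has a unique solution $y\in\W$, and the linear map $(g,y_0)\mapsto y$ is bounded.

\section{Well-posedness of the state system}\label{sec:state}

Fix $R>0$. Let $\VR$ be the set of $\vb\in L^\infty(Q)^3$ with $|\vb|\le R$ and $(\vb,\nabla\eta)=0$ for all $\eta\in V$ and almost all $t$. By density, the last condition extends to $\eta\in W^{1,1}(\Omega)$. Applied to a product, it gives
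\begin{equation}\label{skew}
(\vb\cdot\nabla y,\eta)=-(y\vb,\nabla\eta)\qquad\text{for }y,\eta\in V.
\end{equation}
Our hypotheses are the following.

\begin{description}
\item[(H1)] $\Vad\subset\VR$ is nonempty, convex, and closed in $L^2(Q)^3$.
\item[(H2)] $\vp_0\in H$ and $0\le\vp_0\le1$.
\item[(H3)] The operator $Kz(x)=\int_\Omega k(|x-y|)z(y)\,dy$ is bounded from $H$ to $V$, and for some $L>0$ the operator $G:=\nabla K$ satisfies $\|Gz\|\le L\|z\|$ for $z\in H$ and $\|Gz\|_{L^\infty}\le L\|z\|_{L^\infty}$ for $z\in L^\infty(\Omega)$.
\end{description}
The letter $C$ denotes constants depending only on the data and on $R$.

\begin{remark}\label{hyp}
These conditions follow from those of \cite{RS}. The admissible controls there are the solenoidal fields in $L^2(0,T;H^1_0(\Omega)^3)$ that satisfy bounded box constraints and a fixed bound on $\|\vb\|_{L^2(0,T;H^1)}+\|\vb_t\|_{L^2(0,T;L^3)}$. This set is convex and lies in some $\VR$. It is closed in $L^2(Q)^3$ by weak compactness and lower semicontinuity of the norms. The initial datum in \cite{RS} satisfies $\kappa_0\le\vp_0\le1-\kappa_0$ with $\kappa_0>0$. Finally, hypothesis (H6) of \cite{RS} makes $K$ bounded on $H$, by Schur's test, and hypothesis (H7) there, with $p=2$ and $p=\infty$, gives the bounds in our {\bf (H3)} for smooth $z$. They extend to all $z$ by mollification, which converges in $H$ and does not increase either norm.
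\end{remark}

For $z\in H$ with $0\le z\le1$, set
\[
\Fb(z,\vb):=m(z)\,G(1-2z)-z\vb .
\]
In view of \eqref{flux} and \eqref{skew}, we call $\vp\in\W$ a \emph{state} for $\vb$ if $0\le\vp\le1$ and
\begin{equation}\label{state}
\langle\vp_t,\eta\rangle+(c_0\nabla\vp+\Fb(\vp,\vb),\nabla\eta)=0,\qquad\vp(0)=\vp_0 .
\end{equation}
We have
\begin{equation}\label{diff}
\begin{split}
\Fb(z_1,\vb_1)-\Fb(z_2,\vb_2)={}&(m(z_1)-m(z_2))\,G(1-2z_2)-2m(z_1)\,G(z_1-z_2)\\
&-(z_1-z_2)\vb_2-z_1(\vb_1-\vb_2).
\end{split}
\end{equation}
Since $|m|,|m'|\le c_0$ on $[0,1]$ and $|G(1-2z)|\le L$, it follows for $0\le z,z_i\le1$ and $|\vb|,|\vb_i|\le R$ that
\begin{equation}\label{lip}
|\Fb(z,\vb)|\le C,\qquad
\|\Fb(z_1,\vb_1)-\Fb(z_2,\vb_2)\|\le C\|z_1-z_2\|+\|\vb_1-\vb_2\| .
\end{equation}

\begin{proposition}\label{prop:state}
Assume {\bf (H2)} and {\bf (H3)}. Every $\vb\in\VR$ has a unique state $\vp=:\Sc(\vb)$, and $\|\vp\|_\W\le C$. For $\vb_1,\vb_2\in\VR$, the difference $u=\Sc(\vb_1)-\Sc(\vb_2)$ satisfies
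\begin{equation}\label{stab}
\max_{0\le t\le T}\|u(t)\|+\|\nabla u\|_Q\le C\|\vb_1-\vb_2\|_Q .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $y\in\W$ solves $\langle y_t,\eta\rangle+(c_0\nabla y+\qb,\nabla\eta)=0$ with $y(0)=0$ and $\qb\in L^2(Q)^3$. The choice $\eta=y$ and Young's inequality give
\begin{equation}\label{energy}
\|y(t)\|^2+c_0\int_0^t\|\nabla y\|^2\le\frac1{c_0}\int_0^t\|\qb\|^2 .
\end{equation}
Apply this to the difference of two states. Then \eqref{lip} and Gronwall's lemma yield \eqref{stab}, and in particular uniqueness.

For existence, let $\tau(s)=\min\{1,\max\{0,s\}\}$. Given $z\in C^0([0,T];H)$, Lions' theorem provides $y=\Phi z\in\W$ with
\[
\langle y_t,\eta\rangle+(c_0\nabla y+\Fb(\tau(z),\vb),\nabla\eta)=0,\qquad y(0)=\vp_0,
\]
and $\|y\|_\W\le C$ by \eqref{lip}. From \eqref{energy} and \eqref{lip} we get
\[
\|\Phi z_1(t)-\Phi z_2(t)\|^2\le C\int_0^t\|z_1-z_2\|^2 .
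\]
Hence $\Phi^n$ has Lipschitz constant at most $((CT)^n/n!)^{1/2}$ on $C^0([0,T];H)$, and $\Phi$ has a fixed point $\vp$.

It remains to show that $\tau(\vp)=\vp$. Test the equation with $\eta=\vp-\tau(\vp)$. The gradient $\nabla\eta$ equals $\nabla\vp$ where $\vp\notin[0,1]$ and vanishes almost everywhere else. Since $m(0)=m(1)=0$, we have $m(\tau(\vp))\nabla\eta=0$. Also $\tau(\vp)\nabla\eta=\nabla(\vp-1)^+$, which is orthogonal to $\vb$. So $\Fb$ drops out, and \eqref{chain} gives $\frac12\frac d{dt}\|\eta\|^2+c_0\|\nabla\eta\|^2=0$. As $\eta(0)=0$, we conclude that $\eta=0$.
\end{proof}

The proofs in Section~\ref{sec:control} need nothing more about the state. The next result only confirms that, for the initial data of \cite{RS}, the state solves the system in its original form, with a chemical potential.

\begin{proposition}\label{prop:mu}
If in addition $\kappa_0\le\vp_0\le1-\kappa_0$ with $\kappa_0>0$, then $\vp=\Sc(\vb)$ satisfies $0<\vp<1$ almost everywhere, $\mu:=f'(\vp)+w$ belongs to $L^2(0,T;V)$, and \eqref{s1}--\eqref{s3} hold in the sense that
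\[
\langle\vp_t,\eta\rangle+(m(\vp)\nabla\mu,\nabla\eta)=-(\vb\cdot\nabla\vp,\eta),\qquad \vp(0)=\vp_0 .
\]
\end{proposition}

\begin{proof}
For $0<\delta<1$, let $\Psi(s)=\log\frac2{s+\delta}+\log\frac2{1-s+\delta}$ on $[0,1]$, extended to $\RR$ with Lipschitz derivative. On $[0,1]$ both summands are nonnegative, and $m^2\Psi''\le c_0^2$. Test \eqref{state} with $\Psi'(\vp)$. The convective term vanishes because $\vp\Psi''(\vp)\nabla\vp$ is a gradient. By Young's inequality and $|\nabla w|\le L$,
\[
\frac d{dt}\int_\Omega\Psi(\vp)+\frac{c_0}2\int_\Omega\Psi''(\vp)|\nabla\vp|^2\le\frac{c_0}2L^2|\Omega| .
\]
Thus $\log\frac2{\vp+\delta}$ and $\log\frac2{1-\vp+\delta}$ are bounded in $L^\infty(0,T;L^1(\Omega))$ and their gradients in $L^2(Q)^3$, uniformly in $\delta$. By Poincar\'e's inequality they are bounded in $L^2(0,T;V)$, so their monotone limits as $\delta\searrow0$ lie in this space. Hence $0<\vp<1$ almost everywhere and $f'(\vp)\in L^2(0,T;V)$. The chain rule applied to $\vp=(1+e^{-f'(\vp)})^{-1}$ gives \eqref{flux}, and \eqref{skew} completes the proof.
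\end{proof}

\begin{remark}\label{same}
Conversely, by \eqref{flux} and \eqref{skew}, every solution of \eqref{s1}--\eqref{s3} in the class considered in \cite{RS} is a state. By uniqueness, $\Sc$ coincides with the control-to-state operator of \cite{RS} under the hypotheses made there, and {\bf (CP)} is the same problem. We neither use nor reprove the further regularity of $\Sc(\vb)$ obtained in \cite{RS}.
\end{remark}

\section{Optimal control}\label{sec:control}

Problem {\bf (CP)} consists in minimizing $J(\Sc(\vb),\vb)$ over $\Vad$. We begin with its solvability.

\begin{theorem}\label{thm:ex}
Under {\bf (H1)}--{\bf (H3)}, problem {\bf (CP)} has an optimal control.
\end{theorem}

\begin{proof}
Take a minimizing sequence $\vb_n$ with states $\vp_n$. Along a subsequence, $\vb_n\rightharpoonup\bar\vb\in\Vad$ in $L^2(Q)^3$ and $\vp_n\rightharpoonup\bar\vp$ in $\W$. Then $\vp_n\to\bar\vp$ in $L^2(Q)$, $0\le\bar\vp\le1$, and $\vp_n(t)\rightharpoonup\bar\vp(t)$ in $H$ for every $t$. In $L^2(Q)^3$, we have $\Fb(\vp_n,\vb_n)-\Fb(\bar\vp,\vb_n)\to0$ by \eqref{lip}, and $\Fb(\bar\vp,\vb_n)\rightharpoonup\Fb(\bar\vp,\bar\vb)$ because $\bar\vp$ is bounded. We may therefore pass to the limit in \eqref{state} and obtain $\bar\vp=\Sc(\bar\vb)$. Since $J$ is weakly lower semicontinuous, $\bar\vb$ is optimal.
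\end{proof}

\paragraph{The adjoint system.} Fix $\bar\vb\in\VR$, and let $\bar\vp=\Sc(\bar\vb)$ and $\bar w=K(1-2\bar\vp)$. The adjoint system is
\begin{align}
&-p_t-c_0\Delta p-\nabla p\cdot\big[\bar\vb-m'(\bar\vp)\nabla\bar w\big]-2G^*\big(m(\bar\vp)\nabla p\big)=\beta_1(\bar\vp-\vp_Q)\quad\text{in }Q,\label{a1}\\
&\nabla p\cdot\mathbf n=0\quad\text{on }\Sigma,\qquad p(T)=\beta_2(\bar\vp(T)-\vp_\Omega)\quad\text{in }\Omega.\label{a2}
\end{align}
Here $G^*:L^2(\Omega)^3\to H$ is the adjoint of $G$. When $k(|\cdot|)\in W^{1,1}_{\rm loc}(\RR^3)$, it is the integral operator $G^*\qb(x)=\int_\Omega\qb(y)\cdot\nabla_yk(|x-y|)\,dy$. In terms of the time-dependent operator
\[
Bz:=\big(m'(\bar\vp)\nabla\bar w-\bar\vb\big)z-2m(\bar\vp)\,Gz,
\]
the weak form of \eqref{a1}--\eqref{a2} is
\begin{equation}\label{adj}
-\langle p_t,\eta\rangle+(\nabla p,\,c_0\nabla\eta+B\eta)=\beta_1(\bar\vp-\vp_Q,\eta),\qquad p(T)=\beta_2(\bar\vp(T)-\vp_\Omega).
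\end{equation}

\begin{proposition}\label{prop:adj}
Problem \eqref{adj} has a unique solution $p\in\W$.
\end{proposition}

\begin{proof}
By {\bf (H3)}, $\|Bz\|\le C\|z\|$ uniformly in $t$. The bilinear form in \eqref{adj} is therefore bounded, and $(\nabla p,c_0\nabla p+Bp)\ge\frac{c_0}2\|\nabla p\|^2-C\|p\|^2$. Reverse time and apply Lions' theorem.
\end{proof}

\paragraph{First-order necessary optimality conditions.} We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume {\bf (H1)}--{\bf (H3)}. Let $\bar\vb$ be an optimal control for {\bf (CP)}, with state $\bar\vp$ and adjoint state $p$. Then
\begin{equation}\label{vi}
\beta_3\int_Q\bar\vb\cdot(\vb-\bar\vb)-\int_Qp\,(\vb-\bar\vb)\cdot\nabla\bar\vp\ \ge\ 0\qquad\text{for all }\vb\in\Vad .
\end{equation}
\end{theorem}

\begin{proof}
Put $\hb=\vb-\bar\vb$. For $0<\eps\le1$, let $\vb_\eps=\bar\vb+\eps\hb\in\Vad$, $\vp_\eps=\Sc(\vb_\eps)$ and $u=\vp_\eps-\bar\vp$. By Proposition~\ref{prop:state},
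\begin{equation}\label{small}
|u|\le1,\qquad \|u\|_Q+\|u(T)\|\le C\eps .
\end{equation}
Since $m$ is quadratic,
\[
m(\vp_\eps)-m(\bar\vp)=m'(\bar\vp)u-c_0u^2=c_0(1-\vp_\eps-\bar\vp)u .
\]
Inserting this in \eqref{diff}, we obtain
\begin{equation}\label{rem}
\begin{split}
&\Fb(\vp_\eps,\vb_\eps)-\Fb(\bar\vp,\bar\vb)=Bu-\eps\bar\vp\,\hb-u\,\rb,\\
&\rb:=c_0u\nabla\bar w+2c_0(1-\vp_\eps-\bar\vp)\,Gu+\eps\hb ,
\end{split}
\end{equation}
and $\|\rb\|_Q\le C\eps$ by \eqref{small} and {\bf (H3)}. The difference of the two state equations thus reads
\begin{equation}\label{equ}
\langle u_t,\eta\rangle+(c_0\nabla u+Bu,\nabla\eta)=(\eps\bar\vp\,\hb+u\,\rb,\nabla\eta),\qquad u(0)=0 .
\end{equation}
Take $\eta=p$ in \eqref{equ} and $\eta=u$ in \eqref{adj}, subtract, and integrate in time using \eqref{chain}. The terms $(c_0\nabla u+Bu,\nabla p)$ cancel, leaving
\[
\beta_1\int_Q(\bar\vp-\vp_Q)u+\beta_2\big(\bar\vp(T)-\vp_\Omega,u(T)\big)=\int_Q(\eps\bar\vp\,\hb+u\,\rb)\cdot\nabla p .
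\]
Now expand the squares in \eqref{cost}. The terms linear in $u$ form the left-hand side of this identity, and the quadratic terms are at most $C\eps^2$ by \eqref{small}. Optimality therefore gives
\[
0\le\frac{J(\vp_\eps,\vb_\eps)-J(\bar\vp,\bar\vb)}\eps\le\int_Q(\beta_3\bar\vb+\bar\vp\nabla p)\cdot\hb+C\|u\nabla p\|_Q+C\eps .
\]
By \eqref{small}, $u\to0$ almost everywhere along a sequence $\eps\searrow0$, and $|u\nabla p|\le|\nabla p|\in L^2(Q)$. Dominated convergence yields $\|u\nabla p\|_Q\to0$. Hence
\begin{equation}\label{vi2}
\int_Q(\beta_3\bar\vb+\bar\vp\nabla p)\cdot(\vb-\bar\vb)\ge0,
\end{equation}
which is \eqref{vi} by \eqref{skew}.
\end{proof}

\begin{remark}
By Remarks~\ref{hyp} and~\ref{same}, Theorems~\ref{thm:ex} and~\ref{thm:main} contain Theorem~3.1 and the corrected Theorem~3.6 of \cite{RS}, with the adjoint state in the same space. If $\beta_3>0$, then \eqref{vi2} identifies $\bar\vb$ as the $L^2(Q)^3$-projection of $-\beta_3^{-1}\bar\vp\nabla p$ onto $\Vad$.
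\end{remark}

\begin{remark}
Although it was not needed, the differentiability of $\Sc$ \cite[Prop.~3.3]{RS} also follows from \eqref{equ}. Take any $\vb,\bar\vb\in\VR$ and $\eps=1$. Then $|\rb|\le C$ and $\|\rb\|_Q\le C\|\hb\|_Q$, so $\|\rb\|_{L^5(Q)}\le C\|\hb\|_Q^{2/5}$. The embedding $L^\infty(0,T;H)\cap L^2(0,T;V)\subset L^{10/3}(Q)$ and \eqref{stab} give $\|u\|_{L^{10/3}(Q)}\le C\|\hb\|_Q$. Let $\xi$ solve the linear problem obtained from \eqref{equ} by deleting $u\,\rb$. Lions' theorem and H\"older's inequality yield
\[
\|\Sc(\bar\vb+\hb)-\Sc(\bar\vb)-\xi\|_\W\le C\|u\,\rb\|_Q\le C\|\hb\|_Q^{7/5}.
\]
\end{remark}

\begin{remark}\label{signs}
In \cite{RS}, the bracket in \eqref{a1} is printed as $\bar\vb+m'(\bar\vp)\nabla\bar w$, the time derivative in the weak form \eqref{adj} lacks its minus sign, and the second integral in \eqref{vi} carries a plus sign. The first two corrections are dictated by transposing \eqref{equ}. The following example, which satisfies all hypotheses of \cite{RS}, shows that the third cannot be avoided.

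Let $k=0$, so that \eqref{a1}--\eqref{a2} agrees with the printed system. Choose a smooth $\vp_0$ with values in $[\frac14,\frac34]$ that is constant near $\partial\Omega$, and a time-independent solenoidal $\vb_*\in C_c^\infty(\Omega)^3$ with $\vb_*\cdot\nabla\vp_0\not\equiv0$. Take the bounds defining $\Vad$ so large that $\mathbf 0,\vb_*\in\Vad$. Then $\Sc(\vb_*)\ne\Sc(\mathbf 0)$. Otherwise the common state would satisfy $(\vp(t)\vb_*,\nabla\eta)=0$ for all $\eta\in V$ and, by continuity, for all $t$, which fails at $t=0$.

Set $\vp_Q=\Sc(\vb_*)$, $\beta_1=1$ and $\beta_2=0$. For small $\beta_3>0$, the control $\vb_*$ costs less than $\mathbf 0$, so every optimal control $\bar\vb$ is nonzero. If the printed inequality held, we could add it to \eqref{vi} and take $\vb=\mathbf 0$. This would give $-2\beta_3\|\bar\vb\|_Q^2\ge0$, a contradiction.
\end{remark}

\begin{thebibliography}{99}

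\bibitem{AT} M.~S. Aronna and F. Tr\"oltzsch, \emph{First and second order optimality conditions for the control of Fokker--Planck equations}, ESAIM Control Optim. Calc. Var., 27 (2021); arXiv:2002.03988.

\bibitem{BDD} M. Burger, M. Di Francesco, and Y. Dolak-Struss, \emph{The Keller--Segel model for chemotaxis with prevention of overcrowding: linear vs.\ nonlinear diffusion}, SIAM J. Math. Anal., 38 (2006), pp.~1288--1315.

\bibitem{EG} C.~M. Elliott and H. Garcke, \emph{On the Cahn--Hilliard equation with degenerate mobility}, SIAM J. Math. Anal., 27 (1996), pp.~404--423.

\bibitem{FG} A. Fleig and R. Guglielmi, \emph{Optimal control of the Fokker--Planck equation with space-dependent controls}, J. Optim. Theory Appl., 174 (2017), pp.~408--427.

\bibitem{FGR} S. Frigeri, M. Grasselli, and E. Rocca, \emph{A diffuse interface model for two-phase incompressible flows with non-local interactions and non-constant mobility}, Nonlinearity, 28 (2015), pp.~1257--1293.

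\bibitem{FGS} S. Frigeri, M. Grasselli, and J. Sprekels, \emph{Optimal distributed control of two-dimensional nonlocal Cahn--Hilliard--Navier--Stokes systems with degenerate mobility and singular potential}, Appl. Math. Optim., 81 (2020), pp.~899--931; arXiv:1801.02502.

\bibitem{GZ} H. Gajewski and K. Zacharias, \emph{On a nonlocal phase separation model}, J. Math. Anal. Appl., 286 (2003), pp.~11--31.

\bibitem{GL} G. Giacomin and J.~L. Lebowitz, \emph{Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits}, J. Stat. Phys., 87 (1997), pp.~37--61.

\bibitem{IKP} K. Ito, K. Kunisch, and G.~H. Peichl, \emph{Variational approach to shape derivatives}, ESAIM Control Optim. Calc. Var., 14 (2008), pp.~517--539.

\bibitem{Lions} J.-L. Lions, \emph{Optimal Control of Systems Governed by Partial Differential Equations}, Springer, Berlin, 1971.

\bibitem{LP} S.-O. Londen and H. Petzeltov\'a, \emph{Regularity and separation from potential barriers for a non-local phase-field system}, J. Math. Anal. Appl., 379 (2011), pp.~724--735.

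\bibitem{PS} A. Poiatti and A. Signori, \emph{Regularity results and optimal velocity control of the convective nonlocal Cahn--Hilliard equation in 3D}, ESAIM Control Optim. Calc. Var., 30 (2024), Paper No.~21; arXiv:2304.12074.

\bibitem{RS} E. Rocca and J. Sprekels, \emph{Optimal distributed control of a nonlocal convective Cahn--Hilliard equation by the velocity in 3D}, arXiv:1404.1765; journal version in SIAM J. Control Optim., 53 (2015), pp.~1654--1680.

\bibitem{Simon} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. (4), 146 (1987), pp.~65--96.

\end{thebibliography}

\end{document}
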